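\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmno}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Ort}{\widetilde{\operatorname{O}}}
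\newcommand{\Pic}{\operatorname{Pic}}

\title[Monodromy of OG10 manifolds via theta divisors]{On the monodromy group of manifolds of OG10 type: a short proof via theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Onorati's theorem, conjectured by Markman, that every orientation preserving isometry of the second cohomology of a manifold of OG10 type is a monodromy operator. A subgroup of index two is generated by the reflections in theta divisors on small deformations of a single Lagrangian fibration.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
Let $X$ be an irreducible holomorphic symplectic manifold. Parallel transport along loops in families containing $X$ defines a group $\Mon^2(X)$ of isometries of the Beauville--Bogomolov--Fujiki lattice $\oH^2(X,\ZZ)$, called the monodromy group. It is the datum needed to turn the global Torelli theorem into a statement about lattices and Hodge structures. It always lies in the group $\Or^+(\oH^2(X,\ZZ))$ of orientation preserving isometries. Markman conjectured that the two groups agree for the deformations of O'Grady's tenfold (\cite[Conjecture~10.7]{Mar11}), and Onorati proved this in \cite[Theorem~5.4]{Ono22}. The purpose of this paper is to give a simpler proof.

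\begin{thmno}[Theorem~\ref{thm:main}]
For every manifold $X$ of OG10 type, $\Mon^2(X)=\Or^+(\oH^2(X,\ZZ))$.
\end{thmno}

As in \cite{Ono22}, it follows that the lattice $\oH^2(X,\ZZ)$ with its Hodge structure determines $X$ up to bimeromorphic equivalence (Corollary~\ref{cor:Torelli}).

Onorati obtains monodromy operators from two families: moduli spaces of sheaves on $K3$ surfaces, and the intermediate Jacobian fibrations of cubic fourfolds constructed in \cite{LSV17}. Much of his work goes into comparing the two. This requires following divisor classes through the degeneration to the chordal cubic (\cite{KLSV18}), a birational map and a Fourier--Mukai transform. Later, Onorati, Perego and Rapagnetta \cite{OPR23} recomputed the locally trivial monodromy group of the underlying singular moduli space, by extending the method of \cite{Mar08}, which combines families of $K3$ surfaces with derived equivalences. The argument below does not compare different moduli spaces, and it does not start from a previously known monodromy group, whether of cubic fourfolds, of $K3$ surfaces or of moduli spaces of sheaves.

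The proof goes as follows. Fix one Lagrangian fibration $\pi\colon X_0\to\PP^5$ of OG10 type whose class $f=c_1(\pi^*\cO(1))$ is primitive. Call $\theta\in\oH^2(X_0,\ZZ)$ a \emph{theta class} if $\theta^2=-2$ and $(\theta,f)=1$.
\begin{enumerate}
\item If a deformation of the fibration has Picard group $\ZZ\theta\oplus\ZZ f$, then $\theta$ is the class of a prime divisor on it. By a theorem of Markman, the reflection in $\theta$ is then a monodromy operator (Section~\ref{section:theta}).
\item There is an isometry $T$ such that, for every theta class $\theta$ and all $m\gg0$, step (1) applies to $T^m(\theta)$ on a \emph{small} deformation of $X_0$ (Section~\ref{section:family}).
\item The reflections in finitely many theta classes generate the group $\Ort^+$ of orientation preserving isometries that act trivially on the discriminant group (Section~\ref{section:Mon}).
\end{enumerate}
Hence the monodromy group contains $T^m\,\Ort^+\,T^{-m}=\Ort^+$. This subgroup has index two in $\Or^+$, and the reflection in O'Grady's exceptional divisor lies in the other coset.

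Step (1) is not new. It is contained in the work of Debarre, Huybrechts, Macr\`i and Voisin \cite[Theorem~3.1 and Section~3.2]{DHMV24}, which develops an idea of R\'ios Ortiz \cite{RO20}. For intermediate Jacobian fibrations, the fact that the theta divisor is prime exceptional is due to Sacc\`a \cite{Sac23}. We prove the case we need in full. In step (3), the device of writing a transvection as a product of two reflections, and conjugating it by the reflection in a theta class, comes from \cite[Section~5]{Ono22}. Transvections also appear in Markman's study of the periods of Lagrangian fibrations (\cite{Mar14}). What we add is step (2), together with the observation that theta classes alone give all of $\Ort^+$.

The results we quote are stated in Section~\ref{section:preliminaries}, and all of them predate \cite{Ono22}. Markman's theorem on reflections, the basic facts on O'Grady's moduli spaces and Eichler's criterion are also used in the original proof. Apart from standard facts, the other inputs are Matsushita's general results on Lagrangian fibrations and Kneser's theorem on generators of orthogonal groups.

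\subsection*{Notations}
Let $L$ be an even lattice with pairing $(\cdot,\cdot)$. We put $x^2=(x,x)$; cup products occur only under an integral sign. The discriminant group is $A_L=L^*/L$. If $L$ has signature $(3,n)$, then $\Or^+(L)$ is the group of isometries preserving the orientation of positive three-spaces in $L_\RR$, and $\Ort^+(L)$ is the kernel of its action on $A_L$. Both are normal in $\Or(L)$.

For $x^2\neq0$ we write $R_x(y)=y-2\frac{(x,y)}{x^2}x$. A \emph{root} is a vector $r\in L$ with $r^2=-2$. In this case $R_r(y)=y+(r,y)r$ and $R_r\in\Ort^+(L)$. The hyperbolic plane is denoted by $U$, and $A_2(-1)$ and $E_8(-1)$ are the negative definite root lattices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{section:preliminaries}

\subsection{Irreducible holomorphic symplectic manifolds}
Let $X$ be an irreducible holomorphic symplectic manifold of dimension $2n$, that is, a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of one symplectic form. We identify $\Pic(X)$ with the group of integral $(1,1)$-classes.

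\begin{defn}
A \emph{parallel transport operator} $\oH^2(X,\ZZ)\to\oH^2(X',\ZZ)$ is an isometry induced by a path in the base of a smooth proper family of irreducible holomorphic symplectic manifolds, with fibres $X$ and $X'$ over the end points. Those with $X'=X$ form the \emph{monodromy group} $\Mon^2(X)$.
\end{defn}

We have $\Mon^2(X)\subset\Or^+(\oH^2(X,\ZZ))$, and parallel transport operators conjugate $\Mon^2(X)$ onto $\Mon^2(X')$ (see \cite[Sections~1 and~4]{Mar11}). All our monodromy operators come from the following result.

\begin{thm}[{\cite[Theorem~1.1]{Mar13}}]\label{thm:Markman}
If $X$ is projective and $E\subset X$ is a prime divisor with $[E]^2<0$, then $R_{[E]}\in\Mon^2(X)$.
\end{thm}

We also need two standard facts.

\begin{thm}[Huybrechts]\label{thm:Huybrechts}
\leavevmode
\begin{enumerate}
\item If $\Pic(X)$ contains a class of positive square, then $X$ is projective \textup{(\cite[Theorem~3.11 and Erratum]{Huy99})}.
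\item The Euler characteristic of a line bundle $\cL$ on $X$ depends only on $c_1(\cL)^2$ \textup{(\cite[Corollary~23.18]{GHJ03})}. In particular, $\chi(\cL)=\chi(\cO_X)=n+1$ if $c_1(\cL)^2=0$.
\end{enumerate}
\end{thm}

Put $\Lambda=\oH^2(X,\ZZ)$ and consider the period domain
$$\Omega=\{[\sigma]\in\PP(\Lambda_\CC)\mid\sigma^2=0,\ (\sigma,\bar\sigma)>0\}.$$
Via $[\sigma]\mapsto\langle\Re\sigma,\Im\sigma\rangle$, we also regard $\Omega$ as the space of oriented positive definite planes $P\subset\Lambda_\RR$. By the local Torelli theorem (\cite[Th\'eor\`eme~5]{Bea83}), the base of the Kuranishi family of $X$ is a small ball in $\Omega$ around the period of $X$. We write $X_P$ for the fibre over $P$. Parallel transport inside the ball gives identifications
\begin{equation}\label{eqn:marking}
\oH^2(X_P,\ZZ)=\Lambda,\qquad\Mon^2(X_P)=\Mon^2(X),\qquad\Pic(X_P)=\Lambda\cap P^\perp.
\end{equation}

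\subsection{Lagrangian fibrations}
In this paper a \emph{Lagrangian fibration} is a surjective morphism $\pi\colon X\to\PP^n$ with connected fibres whose general fibre is Lagrangian. Its \emph{class} is $c_1(\pi^*\cO(1))$. The smooth fibres are complex tori.

\begin{thm}[Matsushita]\label{thm:Matsushita}
\leavevmode
\begin{enumerate}
\item If $X$ is projective, then every surjective morphism $X\to\PP^n$ with connected fibres is a Lagrangian fibration, and all its fibres have pure dimension $n$ \textup{(\cite{Mat99,Mat00})}.
\item If $X$ has a Lagrangian fibration of class $f$, then the period of $X$ has an open neighbourhood $D$ in $\Omega\cap f^\perp$ such that $X_P$ has a Lagrangian fibration of class $f$ for every $P\in D$ \textup{(\cite[Theorem~1.2 and Corollary~1.3]{Mat16}, applied to $\pi^*\cO(1)$)}.
\end{enumerate}
\end{thm}

\subsection{Moduli spaces of sheaves}
Let $S$ be a $K3$ surface with $\Pic(S)=\ZZ H$, where $H$ is ample and $H^2=2$. Denote by $M_v$ the moduli space of $H$-semistable sheaves on $S$ with Mukai vector $v$.

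\begin{thm}[{\cite{OG99}, \cite{LS06}, \cite[Theorem~1.6]{PR13}}]\label{thm:OG10}
For $v=(2,0,-2)$ and for $v=(0,2H,-4)$ there is a resolution $\widetilde M_v\to M_v$, which is an isomorphism over the stable locus, such that $\widetilde M_v$ is a projective irreducible holomorphic symplectic manifold of dimension $10$. The two manifolds are deformation equivalent.
\end{thm}

The manifolds in this deformation class are said to be of \emph{OG10 type}. We write $\widetilde M=\widetilde M_{(2,0,-2)}$ for O'Grady's original example. The exceptional divisor of its resolution is prime, and we denote its class by $\Sigma$.

\begin{thm}[\cite{Rap08}]\label{thm:Rapagnetta}
If $X$ is of OG10 type, then
$$\oH^2(X,\ZZ)\cong U^3\oplus E_8(-1)^2\oplus A_2(-1),$$
and the Fujiki relation reads
\begin{equation}\label{eqn:Fujiki}
\int_X\alpha^{10}=945\,(\alpha,\alpha)^5\qquad\text{for all }\alpha\in\oH^2(X,\RR).
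\end{equation}
On $\widetilde M$ one has $\Sigma^2=-6$ and $(\Sigma,\oH^2(\widetilde M,\ZZ))=3\ZZ$.
\end{thm}

In particular the discriminant group has order $3$. It is generated by $\Sigma/3$, whose square is $-2/3$.

\begin{lemma}\label{lemma:divisibility}
Let $\Lambda$ be the lattice of Theorem~\ref{thm:Rapagnetta}. If $x\in\Lambda$ is a root or a primitive isotropic vector, then $(x,\Lambda)=\ZZ$.
\end{lemma}
\begin{proof}
Write $(x,\Lambda)=d\ZZ$ with $d>0$. As $x$ is primitive, $x/d$ has order $d$ in $A_\Lambda$, so $d$ is $1$ or $3$. If $d=3$, then $(x/3)^2\equiv-2/3$ modulo $2\ZZ$. This gives $x^2\equiv-6\pmod{18}$, which is false.
\end{proof}

\begin{example}[Torsion sheaves]\label{example:X_0}
Let $X_0=\widetilde M_{(0,2H,-4)}$. The Fitting support defines a morphism $\pi\colon X_0\to|2H|\cong\PP^5$ (see for instance \cite{Rap08}). A smooth curve $C\in|2H|$ has genus $5$, so $\chi(\cO_C)=-4$ and the fibre over $C$ is $\Pic^0(C)$. Thus $\pi$ is surjective with connected fibres, and it is a Lagrangian fibration by Theorem~\ref{thm:Matsushita}(1). Its class $f$ is isotropic by \eqref{eqn:Fujiki}.

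Moreover, $f$ is primitive. Indeed, $C\mapsto[\cO_C]$ is a section of $\pi$ over the open set of smooth curves. Its restriction to a general line $\ell\subset|2H|$ extends to a section $s\colon\ell\to X_0$, because $X_0$ is projective, and $\deg s^*f=1$.
\end{example}

\subsection{Transvections}
Let $L$ be an even lattice of signature $(3,n)$. For $z,a\in L$ with $z^2=(z,a)=0$, the \emph{transvection} $t(z,a)\in\Ort^+(L)$ is given by
\begin{equation}\label{eqn:transvection}
t(z,a)(x)=x+(z,x)a-\Big((a,x)+\frac{a^2}{2}(z,x)\Big)z.
\end{equation}
It fixes $z$. The following identities can be checked directly (see also \cite[Section~3.1]{GHS09}). Here $a,b\in z^\perp$, the vector $r\in z^\perp$ is a root, and $g\in\Or(L)$:
\begin{gather}
t(z,a+b)=t(z,a)\,t(z,b),\qquad g\,t(z,a)\,g^{-1}=t(g(z),g(a)),\label{eqn:rules}\\
t(z,r)=R_{r+z}R_r.\label{eqn:two reflections}
\end{gather}

\begin{thm}[{\cite[Propositions~3.3(i) and~3.4]{GHS09}}]\label{thm:GHS}
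Let $L=(\ZZ e\oplus\ZZ f)\oplus N$ be an orthogonal decomposition with $e^2=f^2=0$ and $(e,f)=1$, and suppose that $N$ contains $U^2$.
\begin{enumerate}
\item If $x,y\in L$ satisfy $x^2=y^2$ and $(x,L)=(y,L)=\ZZ$, then some isometry of $L$ sends $x$ to $y$.
\item The transvections $t(e,a)$ and $t(f,a)$, with $a\in N$, generate the subgroup of elements of determinant $1$ in $\Ort^+(L)$.
\end{enumerate}
\end{thm}

Item (1) is Eichler's criterion, and item (2) is a form of Kneser's theorem \cite{Kne81}. The conditions on the $2$-rank and the $3$-rank required in \cite{GHS09} hold because $L$ contains the unimodular lattice $U^3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exceptional reflections from theta divisors}\label{section:theta}
On an elliptic $K3$ surface of Picard rank two, Riemann--Roch shows that a divisor class of square $-2$ and of degree one on the fibres is the class of a section. In this section we prove the analogue in dimension ten, following \cite{RO20} and \cite[Section~3]{DHMV24}.

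\begin{prop}\label{prop:theta}
Let $X$ be of OG10 type, with a Lagrangian fibration $\pi\colon X\to\PP^5$ of class $f$. Suppose that $\Pic(X)=\ZZ\theta\oplus\ZZ f$, where $\theta^2=-2$ and $(\theta,f)=1$. Then $X$ is projective and $\theta$ is the class of a prime divisor. In particular $R_\theta\in\Mon^2(X)$.
\end{prop}
\begin{proof}
We have $f^2=0$ by \eqref{eqn:Fujiki}, so $(\theta+2f)^2=2$ and $X$ is projective by Theorem~\ref{thm:Huybrechts}(1). Differentiating \eqref{eqn:Fujiki} gives $\int_X\alpha h^9=945\,(h,h)^4(\alpha,h)$. Therefore
\begin{equation}\label{eqn:positivity}
([E],h)>0\quad\text{if $E\neq0$ is an effective divisor and $h$ is ample.}
\end{equation}
Fix an ample class $h=\lambda\theta+\mu f$. Then $\lambda=(f,h)>0$ by \eqref{eqn:positivity}, so the line bundle $\cL$ of class $\theta$ is $\pi$-ample.

We claim that $\pi_*\cL\cong\cO_{\PP^5}$. Since $K_X$ is trivial, relative Kodaira vanishing gives $R^i\pi_*\cL=0$ for $i>0$. The morphism $\pi$ is flat, being equidimensional between smooth varieties. By cohomology and base change, $\pi_*\cL$ is then locally free of rank $\chi(\cL|_F)$, where $F$ is a smooth fibre. Comparing the coefficients of $t^5$ in $\int_X(\theta+tf)^{10}=945(2t-2)^5$, we find $\int_X\theta^5f^5=945\cdot32/252=5!$. As $F$ is a torus,
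$$\chi(\cL|_F)=\frac1{5!}\int_X\theta^5f^5=1.$$
So $\pi_*\cL\cong\cO(k)$ for some $k\in\ZZ$. Now $(\theta+f)^2=0$, and Theorem~\ref{thm:Huybrechts}(2) yields
$$6=\chi(X,\cL\otimes\pi^*\cO(1))=\chi(\PP^5,\cO(k+1))=\frac{(k+2)(k+3)\cdots(k+6)}{5!}.$$
The right hand side is at most $0$ for $k\leq-2$, is strictly increasing for $k\geq-1$, and equals $6$ for $k=0$. Hence $k=0$, as claimed.

In particular $\cL$ has a non-zero section. Write its divisor as $E_1+\dots+E_s$, where the $E_i$ are prime and not necessarily distinct. Applying \eqref{eqn:positivity} to the ample classes $h+tf$ with $t\to+\infty$, we get $([E_i],f)\geq0$. These integers add up to $(\theta,f)=1$. We may thus assume that $E'=E_2+\dots+E_s$ is orthogonal to $f$, so that $[E']=jf$ for some $j\in\ZZ$. If $E'\neq0$, then $j>0$ by \eqref{eqn:positivity}, and $E_1$ gives a non-zero element of
$$\oH^0(X,\cL\otimes\pi^*\cO(-j))=\oH^0(\PP^5,\cO(-j))=0,$$
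which is absurd. So $\theta=[E_1]$, and the last assertion follows from Theorem~\ref{thm:Markman}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monodromy operators coming from small deformations of a fibration}\label{section:family}
From now on $X_0$ and $f$ are as in Example~\ref{example:X_0}, and $\Lambda=\oH^2(X_0,\ZZ)$. By Lemma~\ref{lemma:divisibility} and Theorem~\ref{thm:GHS}(1), we can choose the isometry of Theorem~\ref{thm:Rapagnetta} so that $f$ is a standard basis vector of the first copy of $U$. This gives an orthogonal decomposition
$$\Lambda=(\ZZ e\oplus\ZZ f)\oplus N,\qquad N\cong U^2\oplus E_8(-1)^2\oplus A_2(-1),$$
with $e^2=0$ and $(e,f)=1$.

\begin{defn}
A \emph{theta class} is a root $\theta\in\Lambda$ such that $(\theta,f)=1$. It need not be of type $(1,1)$ on $X_0$.
\end{defn}

The transvections $t(f,a)$ fix $f$, so they permute the theta classes. The goal of this section is the following statement.

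\begin{prop}\label{prop:translate}
There exists $b\in N$ such that $T=t(f,b)$ has the following property: for every theta class $\theta$, the reflection $R_{T^m(\theta)}$ belongs to $\Mon^2(X_0)$ for all sufficiently large $m$.
\end{prop}

Let $D\subset\Omega\cap f^\perp$ be the neighbourhood of the period of $X_0$ given by Theorem~\ref{thm:Matsushita}(2). We consider the real classes that become of type $(1,1)$ somewhere on $D$:
$$V=\{x\in\Lambda_\RR\setminus\RR f\mid x\perp P\text{ for some }P\in D\}.$$
The set $V$ is stable under multiplication by non-zero scalars and under translation by $\RR f$.

\begin{lemma}\label{lemma:V}
\leavevmode
\begin{enumerate}
\item $V$ is open in $\Lambda_\RR$.
\item If $\theta\in V$ is a theta class, then $R_\theta\in\Mon^2(X_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $x\in V$ be orthogonal to $P\in D$. Since $x\notin\RR f$, there is a real vector $y\in f^\perp$ with $(x,y)\neq0$. For $x'$ close to $x$, the linear map
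$$P\longrightarrow f^\perp,\qquad p\longmapsto p-\frac{(x',p)}{(x',y)}\,y$$
is close to the inclusion. Its image is therefore an oriented positive plane belonging to $D$. This plane is orthogonal to $x'$, so $x'\in V$.

(2) The lattice $\ZZ\theta\oplus\ZZ f$ is unimodular, so $\Lambda=(\ZZ\theta\oplus\ZZ f)\oplus K$, where the orthogonal complement $K$ has rank $22$. By hypothesis $D\cap\theta^\perp$ is non-empty, and it is an open subset of the smooth irreducible quadric $Q=\{\sigma^2=0\}\subset\PP(K_\CC)$. Each class in $\Lambda\setminus(\ZZ\theta\oplus\ZZ f)$ has a non-zero component in $K$, so its orthogonal cuts out a closed nowhere dense subset of $Q$. By Baire's theorem, some $P\in D\cap\theta^\perp$ avoids these countably many subsets. Then $\Pic(X_P)=\ZZ\theta\oplus\ZZ f$, and $X_P$ has a Lagrangian fibration of class $f$. By Proposition~\ref{prop:theta} and \eqref{eqn:marking}, we get $R_\theta\in\Mon^2(X_P)=\Mon^2(X_0)$.
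\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:translate}]
As $N$ has rank greater than $2$, some non-zero vector of $N_\RR$ is orthogonal to the period plane of $X_0$. Hence $V\cap N_\RR$ is a non-empty open cone in $N_\RR$, and so it contains a lattice vector $b\in N$. Put $T=t(f,b)$.

Let $\theta$ be a theta class. By \eqref{eqn:transvection} and \eqref{eqn:rules},
$$T^m(\theta)=t(f,mb)(\theta)\equiv\theta+mb=m\Big(b+\frac{\theta}{m}\Big)\pmod{\ZZ f}.$$
Since $V$ is open and contains $b$, it contains $b+\theta/m$ for all large $m$. It then contains the theta class $T^m(\theta)$, and Lemma~\ref{lemma:V}(2) applies.
\end{proof}

\begin{rmk}
We only use Lagrangian fibrations on small deformations of $X_0$. In particular we do not appeal to the general existence theorem for Lagrangian fibrations on manifolds of OG10 type in \cite{MO22}, which relies on \cite{Ono22}.
\end{rmk}

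%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The monodromy group}\label{section:Mon}

\begin{thm}\label{thm:main}
For every manifold $X$ of OG10 type, $\Mon^2(X)=\Or^+(\oH^2(X,\ZZ))$.
\end{thm}

The remaining ingredient concerns only the lattice $\Lambda=(\ZZ e\oplus\ZZ f)\oplus N$.

\begin{lemma}\label{lemma:generators}
There are finitely many theta classes whose reflections generate $\Ort^+(\Lambda)$.
\end{lemma}
\begin{proof}
For $a\in N$, consider the theta class
$$\theta_a=e+a-\Big(1+\frac{a^2}{2}\Big)f.$$
If $r\in N$ is a root, then $\theta_{a+r}-\theta_a=r+(1-(a,r))f$ is again a root. This forces $(\theta_{a+r},\theta_a)=-1$, and so
\begin{equation}\label{eqn:difference}
R_{\theta_a}(\theta_{a+r})=\theta_{a+r}-\theta_a=r+\big(1-(a,r)\big)f.
\end{equation}

The lattice $N$ is spanned by finitely many roots $r_1,\dots,r_s$. Indeed, the summands $E_8(-1)$ and $A_2(-1)$ are spanned by roots, and an isotropic vector $u\in U^2$ is the difference of the roots $u+r$ and $r$, for any root $r\in A_2(-1)$. By Lemma~\ref{lemma:divisibility} there are $c_i\in N$ with $(c_i,r_i)=1$. Let $G\subset\Ort^+(\Lambda)$ be the group generated by the reflections in
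$$\theta_0,\quad\theta_{r_i},\quad\theta_{c_i},\quad\theta_{c_i+r_i}\qquad(1\leq i\leq s).$$

By \eqref{eqn:difference}, we have $R_{\theta_0}(\theta_{r_i})=r_i+f$ and $R_{\theta_{c_i}}(\theta_{c_i+r_i})=r_i$. Since $R_{g(x)}=gR_xg^{-1}$, the group $G$ contains $R_{r_i+f}$ and $R_{r_i}$. By \eqref{eqn:two reflections} it contains $t(f,r_i)$, and by \eqref{eqn:rules} it contains $t(f,a)$ for every $a\in N$.

The reflection in $\theta_0=e-f$ exchanges $e$ and $f$ and is the identity on $N$. So $G$ also contains $R_{\theta_0}t(f,a)R_{\theta_0}=t(e,a)$ for every $a\in N$. By Theorem~\ref{thm:GHS}(2), $G$ contains all elements of $\Ort^+(\Lambda)$ of determinant $1$. Finally, $R_{\theta_0}$ has determinant $-1$, hence $G=\Ort^+(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Theta$ be a finite set of theta classes as in Lemma~\ref{lemma:generators}, and let $T$ be as in Proposition~\ref{prop:translate}. As $\Theta$ is finite, there is a single integer $m$ such that
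$$T^mR_\theta T^{-m}=R_{T^m(\theta)}\in\Mon^2(X_0)\qquad\text{for all }\theta\in\Theta.$$
These reflections generate $T^m\,\Ort^+(\Lambda)\,T^{-m}=\Ort^+(\Lambda)$. By parallel transport, every $X$ of OG10 type therefore satisfies
$$\Ort^+(\oH^2(X,\ZZ))\subset\Mon^2(X)\subset\Or^+(\oH^2(X,\ZZ)).$$
The first group has index at most $2$ in the last, because $\Aut(\ZZ/3\ZZ)=\{\pm\id\}$.

Now take $X=\widetilde M$. The reflection $R_\Sigma$ is a monodromy operator by Theorem~\ref{thm:Markman}. It sends the generator $\Sigma/3$ of the discriminant group to its opposite, so it does not belong to $\Ort^+(\oH^2(\widetilde M,\ZZ))$. This proves the theorem for $\widetilde M$, and hence, by parallel transport, for all manifolds of OG10 type.
\end{proof}

\begin{cor}[Global Torelli Theorem, \cite{Ono22}]\label{cor:Torelli}
Two manifolds $X$ and $Y$ of OG10 type are bimeromorphic exactly when there is a Hodge isometry $\oH^2(X,\ZZ)\to\oH^2(Y,\ZZ)$.
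\end{cor}
\begin{proof}
By Verbitsky's Torelli theorem, in the form \cite[Theorem~1.3]{Mar11}, $X$ and $Y$ are bimeromorphic if and only if some Hodge isometry between them is a parallel transport operator. Let $\varphi$ be a Hodge isometry, and let $g$ be any parallel transport operator from $X$ to $Y$. As $-\id$ reverses the orientation, one of $\pm g^{-1}\varphi$ lies in $\Or^+(\oH^2(X,\ZZ))=\Mon^2(X)$. So one of $\pm\varphi$ is a parallel transport operator.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{DHMV24}

\bibitem[Bea83]{Bea83}
A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[DHMV24]{DHMV24}
O.~Debarre, D.~Huybrechts, E.~Macr\`i and C.~Voisin, \emph{Computing Riemann--Roch polynomials and classifying hyper-K\"ahler fourfolds}, J. Amer. Math. Soc. \textbf{37} (2024), 151--185. arXiv:2201.08152.

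\bibitem[GHJ03]{GHJ03}
M.~Gross, D.~Huybrechts and D.~Joyce, \emph{Calabi--Yau manifolds and related geometries}, Universitext, Springer, 2003.

\bibitem[GHS09]{GHS09}
V.~Gritsenko, K.~Hulek and G.~K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra \textbf{322} (2009), 463--478. arXiv:0810.1614.

\bibitem[Huy99]{Huy99}
D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999), 63--113. Erratum, ibid. \textbf{152} (2003), 209--212.

\bibitem[KLSV18]{KLSV18}
J.~Koll\'ar, R.~Laza, G.~Sacc\`a and C.~Voisin, \emph{Remarks on degenerations of hyper-K\"ahler manifolds}, Ann. Inst. Fourier \textbf{68} (2018), 2837--2882.

\bibitem[Kne81]{Kne81}
M.~Kneser, \emph{Erzeugung ganzzahliger orthogonaler Gruppen durch Spiegelungen}, Math. Ann. \textbf{255} (1981), 453--462.

\bibitem[LS06]{LS06}
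M.~Lehn and C.~Sorger, \emph{La singularit\'e de O'Grady}, J. Algebraic Geom. \textbf{15} (2006), 753--770.

\bibitem[LSV17]{LSV17}
R.~Laza, G.~Sacc\`a and C.~Voisin, \emph{A hyper-K\"ahler compactification of the intermediate Jacobian fibration associated with a cubic $4$-fold}, Acta Math. \textbf{218} (2017), 55--135.

\bibitem[Mar08]{Mar08}
E.~Markman, \emph{On the monodromy of moduli spaces of sheaves on $K3$ surfaces}, J. Algebraic Geom. \textbf{17} (2008), 29--99.

\bibitem[Mar11]{Mar11}
E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. \textbf{8}, 2011, 257--322.

\bibitem[Mar13]{Mar13}
E.~Markman, \emph{Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections}, Kyoto J. Math. \textbf{53} (2013), 345--403. arXiv:0912.4981.

\bibitem[Mar14]{Mar14}
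E.~Markman, \emph{Lagrangian fibrations of holomorphic-symplectic varieties of $K3^{[n]}$-type}, in: Algebraic and complex geometry, Springer Proc. Math. Stat. \textbf{71}, 2014, 241--283. arXiv:1301.6584.

\bibitem[Mat99]{Mat99}
D.~Matsushita, \emph{On fibre space structures of a projective irreducible symplectic manifold}, Topology \textbf{38} (1999), 79--83. Addendum, ibid. \textbf{40} (2001), 431--432.

\bibitem[Mat00]{Mat00}
D.~Matsushita, \emph{Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds}, Math. Res. Lett. \textbf{7} (2000), 389--391.

\bibitem[Mat16]{Mat16}
D.~Matsushita, \emph{On deformations of Lagrangian fibrations}, in: $K3$ surfaces and their moduli, Progr. Math. \textbf{315}, Birkh\"auser, 2016, 237--243. Numbering as in arXiv:0903.2098.

\bibitem[MO22]{MO22}
G.~Mongardi and C.~Onorati, \emph{Birational geometry of irreducible holomorphic symplectic tenfolds of O'Grady type}, Math. Z. \textbf{300} (2022), 3497--3526.

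\bibitem[O'G99]{OG99}
K.~G.~O'Grady, \emph{Desingularized moduli spaces of sheaves on a $K3$}, J. Reine Angew. Math. \textbf{512} (1999), 49--117.

\bibitem[Ono22]{Ono22}
C.~Onorati, \emph{On the monodromy group of desingularised moduli spaces of sheaves on $K3$ surfaces}, J. Algebraic Geom. \textbf{31} (2022), 425--465. arXiv:2002.04129.

\bibitem[OPR23]{OPR23}
C.~Onorati, A.~Perego and A.~Rapagnetta, \emph{Locally trivial monodromy of moduli spaces of sheaves on $K3$ surfaces}, arXiv:2309.10397.

\bibitem[PR13]{PR13}
A.~Perego and A.~Rapagnetta, \emph{Deformation of the O'Grady moduli spaces}, J. Reine Angew. Math. \textbf{678} (2013), 1--34. arXiv:1008.0190.

\bibitem[Rap08]{Rap08}
A.~Rapagnetta, \emph{On the Beauville form of the known irreducible symplectic varieties}, Math. Ann. \textbf{340} (2008), 77--95.

\bibitem[RO20]{RO20}
\'A.~D.~R\'ios Ortiz, \emph{Riemann--Roch polynomials of the known hyperk\"ahler manifolds}, with an appendix by Y.~Cao and C.~Jiang, arXiv:2006.09307.

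\bibitem[Sac23]{Sac23}
G.~Sacc\`a, \emph{Birational geometry of the intermediate Jacobian fibration of a cubic fourfold}, with an appendix by C.~Voisin, Geom. Topol. \textbf{27} (2023), 1479--1538.

\end{thebibliography}

\end{document}
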